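# Sharp model robustness of the Wonham filter for arbitrary finite-state signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chigansky and van Handel proved that the Wonham filter depends continuously on the model, uniformly in time, when all transition rates are positive. We remove this assumption and determine the order of the modulus of continuity at every finite-state model. For parameter errors of size ε, the worst mean filtering error has order ε, ε log(1/ε) or 1, according to an explicit criterion. In the middle case we find the exact long-time constant. For irreducible signals the error is O(ε) in every $L^p$.

## 1. Setting and results

Let $X$ be a Markov chain on $S=\{1,\dots,d\}$, $d\ge2$, with generator $\Lambda=(\lambda_{ij})$ and initial law $\nu$. It is observed through
$$Y_t=\int_0^t h(X_s)\,ds+W_t,$$
where $h:S\to\mathbb R^{d'}$ and $W$ is an independent Brownian motion. Write $\mathbf P=\mathbf P_\nu$ for the law of $(X,Y)$, and $\mathbf P_i$ when $\nu$ is the point mass $e_i$.

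Let $\pi_t$ be the conditional law of $X_t$ given $\mathcal F_t=\sigma(Y_s:s\le t)$. Let $\tilde\pi_t$ be the filter computed from the same observations with parameters $(\mu,\tilde\Lambda,\tilde h)$ in place of $(\nu,\Lambda,h)$.

Laws are row vectors, $|\cdot|$ is the $\ell^1$ norm, and $\|A\|=\max_i\sum_j|A(i,j)|$. We call $(\tilde\Lambda,\tilde h)$ an *ε-perturbation* if $\tilde\Lambda$ is a generator and
$$\|\tilde\Lambda-\Lambda\|+\|\tilde h-h\|_\infty\le\varepsilon .$$
A perturbation may introduce transitions that the true chain does not have.

### Previous results

Chigansky and van Handel [5, Theorem 1.1] assume that $\mu,\nu$ have full support and that the *mixing condition* $\lambda_{ij},\tilde\lambda_{ij}>0$ holds for all $i\ne j$. They prove
$$\sup_t\mathbf E|\tilde\pi_t-\pi_t|^2\le C(|\mu-\nu|+\varepsilon),\qquad \limsup_{t\to\infty}\mathbf E|\tilde\pi_t-\pi_t|^2\le C\varepsilon. \tag{1}$$
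See also van Handel's thesis [14].

The strongest later results I know are those of Cohen and Fausti [6]. They prove pathwise contraction in Hilbert's projective metric at rate $2\min_{i\neq j}\sqrt{\lambda_{ij}\lambda_{ji}}$, and deduce explicit error bounds for misspecified and approximate filters. I regard the linear rate for the mean error as known under the mixing condition, which these bounds also require. In discrete time, González, Akyildiz, Crisan and Míguez [7] obtain a linear bound under a contraction hypothesis and a correct observation model.

Without mixing, the known results for the Wonham filter concern a wrong initial law with correct dynamics. Baxendale, Chigansky and Liptser [2] prove almost sure exponential stability for irreducible signals. Van Handel [15] shows, without a rate, that stability for $\nu\ll\mu$ is equivalent to detectability.

### New results

Let $S_1,\dots,S_r$ be the closed communicating classes of $\Lambda$, with invariant laws $m_1,\dots,m_r$. Let $S_0$ be the set of transient states. The indices $a,b$ range over $1,\dots,r$. Let $\Theta$ be the index of the class that absorbs $X$, and put
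$$\varphi_a(i)=\mathbf P_i(\Theta=a),\qquad p_a=\nu\varphi_a,\qquad B_a=\{i:\varphi_a(i)>0\},\qquad \mathbf P^a=\mathbf P_{m_a}.$$

Classes $a$ and $b$ are *distinguishable* if $Y$ has different laws under $\mathbf P^a$ and $\mathbf P^b$. A class is *isolated* if it is distinguishable from every other closed class. Every model has exactly one of three types.

- **Type I:** $r=1$.
- **Type II:** $r\ge2$, and every class with $p_a>0$ is isolated.
- **Type III:** some class with $p_a>0$ is not isolated.

**Theorem 1 (trichotomy).** Let $R(\varepsilon)$ be the supremum of $\sup_t\mathbf E|\tilde\pi_t-\pi_t|$ over all ε-perturbations and all $\mu$ with $|\mu-\nu|\le\varepsilon$. As $\varepsilon\to0$,
$$R(\varepsilon)\asymp\begin{cases}\varepsilon&\text{in type I},\\ \varepsilon\log(1/\varepsilon)&\text{in type II},\\ 1&\text{in type III}.\end{cases}$$
The lower bounds hold even with $\mu=\nu$, $\tilde h=h$, and $\limsup_{t\to\infty}$ in place of $\sup_t$.

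For positive vectors, let $d_H(x,y)=\log\max_{i,j}\frac{x_iy_j}{x_jy_i}$ be Hilbert's projective metric.

**Theorem 2 (one closed class).**

(a) If $r=1$, there are $C,c>0$ such that for all $\mu,\nu,t,\varepsilon$ and all ε-perturbations,
$$\mathbf E|\tilde\pi_t-\pi_t|\le C\big(e^{-ct}|\mu-\nu|+\varepsilon\big).$$

(b) If $\Lambda$ is irreducible and $1\le p<\infty$, the same bound holds for $(\mathbf E|\tilde\pi_t-\pi_t|^p)^{1/p}$, with constants depending on $p$. For $t\ge1$ and small $\varepsilon$, it also holds for $(\mathbf E\,d_H(\tilde\pi_t,\pi_t)^p)^{1/p}$.

In each part the constants are uniform over compact sets of models $(\Lambda,h)$ satisfying the hypothesis.

Thus for $p=2$ the right sides of (1) can be squared, assuming only irreducibility.

For $a\ne b$, define
$$D_{ba}=\lim_{n\to\infty}\frac1n\,\mathbf E^b\log\frac{d\mathbf P^b|_{\mathcal F_n}}{d\mathbf P^a|_{\mathcal F_n}},\qquad q_{ab}=m_a\tilde\Lambda\varphi_b=\sum_{i\in S_a,\ j\notin S_a}m_a(i)\tilde\lambda_{ij}\varphi_b(j).$$
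The relative entropy rate $D_{ba}$ is finite, and it is positive for distinguishable classes (Lemma 7). The number $q_{ab}\in[0,\varepsilon]$ is the spurious rate of passage from $S_a$ to $S_b$.

**Theorem 3 (several closed classes).** Fix a model of type II and $\kappa>0$. There are $C,c,\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$, all ε-perturbations, and all $\mu$ with $\mu(B_a)\ge\kappa$ whenever $p_a>0$.

(a) For all $t\ge0$,
$$\mathbf E|\tilde\pi_t-\pi_t|\le C\varepsilon\log(1/\varepsilon)+\min\{2|\mu-\nu|,\,Ce^{-ct}\}.$$

(b) Uniformly in the perturbation, in $\mu$, and in $t\ge C\log(1/\varepsilon)$,
$$\mathbf E|\tilde\pi_t-\pi_t|=2\log(1/\varepsilon)\sum_{a:\,p_a>0}p_a\sum_{b\ne a}\frac{q_{ab}}{D_{ba}}+o\big(\varepsilon\log(1/\varepsilon)\big).$$

(c) For $t\ge C\log(1/\varepsilon)$ we have $\mathbf E|\tilde\pi_t-\pi_t|^2\le C\varepsilon$. For some ε-perturbation, $\mathbf E|\tilde\pi_t-\pi_t|^2\ge c\varepsilon$ at all these times.

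Detectability in [15] means that $(\mu-\nu)e^{t\Lambda}\to0$ whenever $\mu$ and $\nu$ give the same law of $Y$. This is equivalent to all classes being isolated. For one direction take $\mu=m_a$ and $\nu=m_b$. For the other, Lemma 7 shows that $\Theta$ is a function of $Y$ when all classes are isolated.

Hence, **for initial laws of full support, time-uniform robustness and the second inequality in (1) are each equivalent to detectability.** The first inequality in (1) does not extend to all detectable models.

**Proposition 4.** Let $S=\{-1,0,1\}$, $\Lambda=0$, $h(i)=\tilde h(i)=i$, and let $\mu=\nu$ be uniform. Let $\tilde\Lambda$ have a single transition, from $-1$ to $1$ at rate $\varepsilon$. For small $\varepsilon$ and $t=2\log(1/\varepsilon)$,
$$\mathbf E|\tilde\pi_t-\pi_t|^2\ge c\,\varepsilon\sqrt{\log(1/\varepsilon)}.$$

Apart from the leading constant in Theorem 3(b), our constants are not explicit.

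### Sources of the methods

The proof of Theorem 2(b) is the classical Birkhoff contraction argument, in the spirit of [1, 2, 10]. Contraction averaged over the observations appears in [12, 7]. Exterior squares are used for filters in [1] and for quantum trajectories in [3]. Exponential selection of a closed class under the correct dynamics is proved for quantum trajectories in [4], using entropy rates and Hellinger affinities as in our Lemma 7.

The order ε log(1/ε) with an entropy constant is familiar from a different problem, the error probability of the correct filter for a slowly switching chain [8]. The upper bound in Theorem 3(b) uses the likelihood ratio test from Stein's lemma.

## 2. Preliminaries

The constants $C,c>0$ may change from line to line. Let $\mathbf Q$ be the law under which $Y$ is a Brownian motion. Let $U_{s,t}$ solve the Zakai equation
$$dU_{s,t}=U_{s,t}\Lambda\,dt+\sum_lU_{s,t}\operatorname{diag}(h^l)\,dY^l_t,\qquad U_{s,s}=I.$$
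Averaging over an independent copy $x$ of the chain, we have
$$U_{s,t}(i,j)=\mathsf E\Big[e^{\int_s^th(x_u)\cdot dY_u-\frac12\int_s^t\|h(x_u)\|_2^2du}\,\mathbf 1_{\{x_t=j\}}\,\Big|\,x_s=i\Big].\tag{2}$$

Put $\Phi_{s,t}(\eta)=\eta U_{s,t}/|\eta U_{s,t}|$. We omit $s$ when $s=0$, and tildes refer to the perturbed model. Let $\Pi_a$ and $\Pi_0$ be the diagonal projections onto $S_a$ and $S_0$. We use these standard facts [11].

- $\pi_t=\Phi_t(\nu)$, $\tilde\pi_t=\tilde\Phi_t(\mu)$, and $U_{s,u}U_{u,t}=U_{s,t}$.
- Under $\mathbf Q$, matrices over disjoint intervals are independent and $\mathbf E_{\mathbf Q}U_t=e^{t\Lambda}$. In particular $\mathbf E_{\mathbf Q}|xU_t|\le|x|$.
- $\mathbf P_\nu(F,\,X_t=j)=\mathbf E_{\mathbf Q}[(\nu U_t)(j);F]$ for $F\in\mathcal F_t$.
- Given $\mathcal F_s$, the increments of $Y$ after $s$ have the law of $Y$ under $\mathbf P_{\pi_s}$. Given $\mathcal G_s=\sigma(X_u,Y_u:u\le s)$, they have its law under $\mathbf P_{X_s}$.

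**Lemma 5.** Every model $(\Lambda^\circ,h^\circ)$ has a neighbourhood with the following property. Fix $T<\infty$ and $p\ge1$. Suppose that $(\Lambda,h)$ and its ε-perturbation both lie in the neighbourhood. Then, uniformly in these models, in $\nu$ and in $t\le T$, the following hold in $L^p(\mathbf Q)$ and in $L^p(\mathbf P_\nu)$:

1. $\|\tilde U_t\|$ and $1/\tilde U_t(i,i)$ are bounded;
2. $1/\tilde U_1(i,j)$ is bounded if $j$ is accessible from $i$ under $\Lambda^\circ$;
3. $\|\tilde U_t-U_t\|=O(\varepsilon)$.

*Proof.* Under $\mathbf Q$ and for fixed $x$, the exponential in (2) is lognormal with bounded parameters. Jensen's inequality gives
$$\mathbf E_{\mathbf Q}\tilde U_t(i,j)^{\pm p}\le C\,\big(e^{t\tilde\Lambda}(i,j)\big)^{\pm p}.$$
The relevant transition probabilities are bounded below near $\Lambda^\circ$. This proves 1 and 2. Statement 3 follows from the Burkholder–Davis–Gundy and Gronwall inequalities for the two linear equations. The bounds pass to $\mathbf P_\nu$ by Cauchy–Schwarz, since its density on $\mathcal F_T$ is bounded in $L^2(\mathbf Q)$. ∎

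The lemma includes the case $\tilde U=U$. By the Markov property it also applies to shifted intervals. Except when discussing uniformity in the true model, we take $(\Lambda^\circ,h^\circ)=(\Lambda,h)$. We may assume that $\varepsilon$ is small, because $|\tilde\pi_t-\pi_t|\le2$.

For nonzero nonnegative vectors,
$$\big|x/|x|-y/|y|\big|\le2|x-y|/|y|.\tag{3}$$
Telescoping $\tilde U_t-U_t$ over unit intervals and using independence, we get
$$\mathbf E_\nu|\tilde\Phi_t(\mu)-\Phi_t(\nu)|\le2\,\mathbf E_{\mathbf Q}|\mu\tilde U_t-\nu U_t|\le2|\mu-\nu|+C\varepsilon(1+t).\tag{4}$$

## 3. Contraction within a class

For a strictly positive matrix $A$, let $\varrho(A)$ be its smallest entry divided by its largest. Birkhoff's theorem [13, Chapter 3] implies
$$d_H(xA,yA)\le(1-\varrho(A))\,d_H(x,y).$$
Also $d_H(xA,yA)\le2\log(1/\varrho(A))$ for all nonzero $x,y\ge0$. For laws $x,y$ we have $y\ge e^{-d_H(x,y)}x$, and hence $|x-y|\le2d_H(x,y)$.

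**Proof of Theorem 2(b).** Put $H_t=d_H(\tilde\pi_t,\pi_t)$. For $t\ge1$,
$$H_{t+1}\le\big(1-\varrho(U_{t,t+1})\big)H_t+2\max_{i,j}\Big|\log\frac{\tilde U_{t,t+1}(i,j)}{U_{t,t+1}(i,j)}\Big|.$$
The last term is $O(\varepsilon)$ in $L^p$, by Lemma 5 and the inequality $|\log(x/y)|\le|x-y|(1/x+1/y)$. By Lemma 5 and Jensen's inequality, $\mathbf E[\varrho(U_{t,t+1})\mid\mathcal G_t]\ge c$. Therefore
$$\|H_{t+1}\|_{L^p}\le(1-c)^{1/p}\|H_t\|_{L^p}+C\varepsilon .$$

For $t\in[1,2]$, all entries of $U_t$ and $\tilde U_t$ have bounded negative moments, since $U_t(i,j)\ge U_1(i,j)U_{1,t}(j,j)$. Comparing $\mu\tilde U_t$ with $\nu U_t$ entrywise gives $\|H_t\|_{L^p}\le C(|\mu-\nu|+\varepsilon)$. Iteration proves the result for $t\ge1$.

For $t\le1$, use (3), Lemma 5 and $|\nu U_t|\ge\min_iU_t(i,i)$. All constants are locally uniform in the model, hence uniform on compact sets. ∎

Now let $\Lambda$ be arbitrary. Let $\operatorname{diam}_a\Phi_{s,t}$ be the $\ell^1$ diameter of the image under $\Phi_{s,t}$ of the laws on $S_a$. Applying the same contraction to the $S_a\times S_a$ block of $U$ gives, for integers $n\ge0$,
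$$\mathbf E_i\operatorname{diam}_a\Phi_n\le Ce^{-cn}\qquad(i\in S_a).\tag{5}$$

**Lemma 6.** Let $j\in S$, let $\eta$ be a law on $S_a$, and put $x=e_jU_n\Pi_a$. Then
$$\mathbf E_{\mathbf Q}|e_jU_n\Pi_0|+\mathbf E_{\mathbf Q}\big|x-|x|\Phi_n(\eta)\big|\le Ce^{-cn}.$$

*Proof.* The first term is $\mathbf P_j(X_n\in S_0)$. For the second, put $l=\lfloor n/2\rfloor$ and write
$$x=e_jU_l\Pi_0U_{l,n}\Pi_a+\sum_{i\in S_a}U_l(j,i)\,|e_iU_{l,n}|\,\Phi_{l,n}(e_i).$$
The first part contributes at most $2\mathbf P_j(X_l\in S_0)$. Since $\Phi_n(\eta)=\Phi_{l,n}(\Phi_l(\eta))$, independence shows that the sum contributes at most $\max_{i\in S_a}\mathbf E_i\operatorname{diam}_a\Phi_{n-l}$. Apply (5). ∎

## 4. Likelihoods of different classes

Put $L^a_{s,t}=|m_aU_{s,t}|$, so that $L^a_t$ is the $\mathbf Q$-density of $\mathbf P^a$ on $\mathcal F_t$. The process
$$Z^a_t=\sum_{i,j}U_t(i,j)\big/L^a_t$$
is a nonnegative $(\mathcal F_t)$-martingale under $\mathbf P^a$, and $\|U_t\|\le Z_t^aL_t^a$.

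For a nonnegative matrix $A$, define
$$\ell_a(A)=\min_{i\in B_a}\sum_{j\in B_a}A(i,j).$$
Then $\ell_a(AA')\ge\ell_a(A)\ell_a(A')$ and $\ell_a(A)\ge\min_iA(i,i)$. Also $|\eta A|\ge\eta(B_a)\ell_a(A)$ for every law $\eta$.

Every state of $S_a$ is accessible from every state of $B_a$. Splitting at time 1 gives
$$\ell_a(U_t)\le L^a_t\le K\ell_a(U_t)\quad(t\ge1),\qquad K=\frac{\|U_1\|}{\min_{i\in B_a,\,j\in S_a}U_1(i,j)}.\tag{6}$$
The variable $K$ is $\mathcal F_1$-measurable and has all moments.

**Lemma 7.** There are finite constants $\gamma_{ba}$ such that, for every $j$ and $\mathbf P_j$-almost surely on $\{\Theta=b\}$,
$$n^{-1}\log L^a_n\to\gamma_{ba},\qquad n^{-1}\log\|U_n\|\to\gamma_{bb}.$$
Moreover $D_{ba}=\gamma_{bb}-\gamma_{ba}$, and $D_{ba}>0$ if $a$ and $b$ are distinguishable.

*Proof.* Under $\mathbf P^b$, the paths $(Y_{n+u}-Y_n)_{0\le u\le1}$ form a stationary ergodic sequence. The norm of the $S_a\times S_a$ block of $U_n$ is submultiplicative and is within constant factors of $L^a_n$. Kingman's subadditive ergodic theorem [9] gives the first limit, almost surely and in $L^1(\mathbf P^b)$. The limit is finite by Lemma 5, because the block norm dominates $\prod_{k\le n}U_{k-1,k}(i,i)$ for $i\in S_a$. This also identifies $D_{ba}$.

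The second limit under $\mathbf P^b$ follows from $1\le\|U_n\|/L^b_n\le Z^b_n$ and martingale convergence.

For $i\in S_b$ we have $\mathbf P_i\le\mathbf P^b/m_b(i)$. So under $\mathbf P_j$, on $\{X_l\in S_b\}$, both limits hold with $U_{l,n}$ in place of $U_n$. They pass to $U_n$ because $L^a_n/L^a_{l,n}$ is bounded above and below in $n$, and $L_n^b\le\|U_n\|\le\|U_l\|\|U_{l,n}\|$. Take the union over $l$.

Finally, distinct stationary ergodic laws are mutually singular. For distinguishable classes this gives $\mathbf E_{\mathbf Q}\sqrt{L^a_nL^b_n}\to0$. Define
$$\alpha_n=\sup_{\eta,\eta'}\mathbf E_{\mathbf Q}\sqrt{|\eta U_n|\,|\eta'U_n|},$$
where $\eta$ and $\eta'$ are laws on $S_a$ and $S_b$. Independence gives $\alpha_{n+l}\le\alpha_n\alpha_l$, and $\alpha_n\le C\,\mathbf E_{\mathbf Q}\sqrt{L^a_nL^b_n}\to0$. Thus $\mathbf E^b\sqrt{L^a_n/L^b_n}\le\alpha_n\le Ce^{-cn}$. Jensen's inequality yields $D_{ba}\ge2c$. ∎

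## 5. Forgetting, uniformly over perturbations

A perturbation can merge classes through arbitrarily small rates, so we cannot use the mixing properties of $\tilde\Lambda$. We show instead that the true observations force every nearby filter to forget its initial condition.

Write $x\wedge y=(x_iy_j-x_jy_i)_{i<j}$, and let $\mathbf 1$ be the column of ones. Then $|x\wedge y|\le|x||y|$, and
$$|x-(x\mathbf 1)y|\le2|x\wedge y|\qquad\text{when }y\text{ is a law}.\tag{7}$$
The quantity $w(A)=\max_{i,j}|e_iA\wedge e_jA|$ is the $\ell^1$ operator norm of the exterior square of $A$, so it is submultiplicative. For nonnegative $A$ with positive diagonal, put
$$g_a(A)=\frac{w(A)}{\ell_a(A)^2},\qquad f_a(A)=\frac{\max_{i\notin B_a}|e_iA|}{\ell_a(A)},$$
where an empty maximum is zero. The function $g_a$ is submultiplicative. For laws $\eta,\eta'$, inequality (7) gives
$$\Big|\frac{\eta A}{|\eta A|}-\frac{\eta'A}{|\eta'A|}\Big|\le\frac{2g_a(A)}{\eta(B_a)\,\eta'(B_a)}.\tag{8}$$
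Splitting $\eta$ over $B_a$ and its complement gives
$$\frac{|\eta A|}{(\eta A)(B_a)}\le\frac{\|A\|}{\ell_a(A)}+\frac{f_a(A)}{\eta(B_a)}.\tag{9}$$

**Lemma 8.** If $a$ is isolated, then $\mathbf E^a[f_a(U_n)^{1/4}+g_a(U_n)^{1/4}]\to0$.

*Proof.* By (6), $f_a(U_n)\le KZ^a_n$ and $g_a(U_n)\le(KZ_n^a)^2$. By Hölder's inequality their fourth roots are bounded in $L^{3/2}(\mathbf P^a)$. It therefore suffices to prove convergence in probability.

For $b\ne a$, let $F_n=\{L^b_n>L^a_n\}$. By Lemma 7,
$$\mathbf E^a\min\{1,|e_jU_n\Pi_b|/L^a_n\}\le\mathbf P^a(F_n)+\mathbf P_j(F_n^c,\Theta=b)\to0.$$
Together with Lemma 6, this shows that
$$e_jU_n/L^a_n=z_{j,n}\Phi_n(m_a)+o(1)\quad\text{in }\mathbf P^a\text{-probability},$$
where $z_{j,n}=|e_jU_n\Pi_a|/L_n^a$. These coefficients are tight, since $z_{j,n}\le Z^a_n$, and they vanish for $j\notin B_a$. Hence $w(U_n)/(L^a_n)^2$ and $\max_{j\notin B_a}|e_jU_n|/L^a_n$ tend to zero in probability. Apply (6). ∎

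**Proposition 9.** Let $a$ be isolated. There are $\varepsilon_0,C,c>0$ and $\delta\in(0,1)$ such that, for every $\varepsilon_0$-perturbation, all $\mu,\nu$, and all $s\le t$,
$$\mathbf E_\nu\big[g_a(\tilde U_{s,t})^\delta;\Theta=a\big]\le Ce^{-c(t-s)},\qquad \mathbf E_\nu\big[\tilde\pi_t(B_a)^{-\delta};\Theta=a\big]\le C\mu(B_a)^{-\delta}.$$

*Proof.* By Lemma 8, choose an integer $T$ such that
$$\mathbf E_i\big[f_a(U_T)^{1/4}+g_a(U_T)^{1/4}\big]\le\tfrac14\qquad(i\in S_a).$$
Lemma 5 gives convergence in probability and uniform integrability as the perturbation tends to zero. So, for small $\varepsilon_0$, the same expectation with $\tilde U_T$ is at most $1/2$ for $i\in S_a$. For all $i\in S$ it is at most some constant $C_1\ge1$.

Let $\psi$ be either $f_a$ or $g_a$, and put $\psi_k=\psi(\tilde U_{(k-1)T,kT})$. Let $N_n$ count the integers $0\le k<n$ with $X_{kT}\notin S_a$. For $\theta\in(0,1]$, Jensen's inequality shows that
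$$2^{\theta n}(2C_1)^{-\theta N_n}\prod_{k\le n}\psi_k^{\theta/4}$$
is a $(\mathcal G_{nT})$-supermartingale.

On $\{\Theta=a\}$ we have $N_n\le N:=\#\{k\ge0:X_{kT}\in S_0\}$. The variable $N$ has an exponential tail, so we can choose $\theta$ with $\sup_\nu\mathbf E_\nu(2C_1)^{\theta N}<\infty$. Put $\delta=\theta/16$. Cauchy–Schwarz gives
$$\mathbf E_\nu\Big[\prod_{k\le n}\psi_k^{2\delta};\Theta=a\Big]\le C2^{-\theta n/2}.\tag{10}$$
By the Markov property, (10) holds for any $n$ consecutive blocks of length $T$, starting at any time.

The first assertion follows from (10) and submultiplicativity of $g_a$. An incomplete block is removed by Cauchy–Schwarz and Lemma 5.

For the second assertion, divide $[0,t]$ into an initial block of length less than $T$, numbered 0, followed by $n$ full blocks. Let $A_k$ be the matrix $\tilde U$ over block $k$. Iterating (9) gives
$$\frac1{\tilde\pi_t(B_a)}\le\frac2{\mu(B_a)}\sum_{k=0}^n\frac{\|A_k\|}{\ell_a(A_k)}\prod_{l=k+1}^nf_a(A_l).$$
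Raise this to the power $\delta$ and use subadditivity of $x\mapsto x^\delta$. Cauchy–Schwarz, Lemma 5 and (10) bound the expectation on $\{\Theta=a\}$ by a geometric series. ∎

For $x\in[0,2]$ we have $x\le2(x/2)^{\delta/3}$. Thus (8), Proposition 9 and Hölder's inequality give
$$\mathbf E\big[|\tilde\Phi_{s,t}(\eta)-\tilde\Phi_{s,t}(\eta')|;\Theta=a\big]\le Ce^{-c(t-s)}\qquad\text{for }\eta,\eta'\in\{\tilde\pi_s,\pi_s,m_a\}.\tag{11}$$
Here $C$ depends on positive lower bounds for $\mu(B_a)$ and $\nu(B_a)$, while $c$ does not. Note that $\nu(B_a)\ge p_a$. The same estimate holds with $\Phi$ in place of $\tilde\Phi$.

**Proof of Theorem 2(a).** When $r=1$, the only class is isolated and $B_1=S$. Let $\operatorname{diam}\Phi_T$ be the diameter of the image of the whole simplex. By (8) and Proposition 9, there is a $T$ with $\max_i\mathbf E_i\operatorname{diam}\Phi_T\le1/4$.

Since the image is the convex hull of the points $\Phi_T(e_j)$,
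$$\mathbf E_i\operatorname{diam}\Phi_T=\mathbf E_{\mathbf Q}\big[|e_iU_T|\max_{j,k}|\Phi_T(e_j)-\Phi_T(e_k)|\big].$$
By Lemma 5 this is continuous in the model. So it is at most $1/2$ in a neighbourhood. Now take $\mathbf Q$-expectations of norms in the identity
$$|\nu U_T|\big(\Phi_T(\nu)-\Phi_T(\mu)\big)=\sum_i(\nu_i-\mu_i)\,|e_iU_T|\big(\Phi_T(e_i)-\Phi_T(\mu)\big).$$
This gives $\mathbf E_\nu|\Phi_T(\mu)-\Phi_T(\nu)|\le\frac12|\mu-\nu|$ for all $\mu,\nu$.

By (3) and Lemma 5, $\mathbf E\sup_\eta|\tilde\Phi_{t,t+T}(\eta)-\Phi_{t,t+T}(\eta)|\le C\varepsilon$. Conditioning on $\mathcal F_t$, we find that $u_t=\mathbf E|\tilde\pi_t-\pi_t|$ satisfies
$$u_{t+T}\le\tfrac12u_t+C\varepsilon.$$
Use (4) on $[0,T]$ and iterate. The constants are locally uniform in the model, hence uniform on compact sets. ∎

**Proof of Theorem 3(a).** For $s\le t$, insert $\tilde\Phi_{s,t}(\pi_s)$ between $\tilde\pi_t$ and $\pi_t$. Apply (11) to the first difference, summing over the classes with $p_a>0$. Apply (4), conditionally on $\mathcal F_s$, to the second. This gives
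$$\mathbf E|\tilde\pi_t-\pi_t|\le Ce^{-c(t-s)}+C\varepsilon(1+t-s).$$
If $t\ge c^{-1}\log(1/\varepsilon)$, choose $t-s=c^{-1}\log(1/\varepsilon)$. Otherwise choose $s=0$, and take the better of this bound and (4). ∎

## 6. The long-time error in type II

### 6.1 Reduction to one window

Put $\tau=\log(1/\varepsilon)$ and $M=\lceil C_0\tau\rceil$. The constant $C_0$ is large, and in particular $C_0\ge2/D_{ba}$ whenever $p_a>0$ and $b\ne a$.

Let $t\ge2M$ and $s=t-M$. By (11), on $\{\Theta=a\}$ we may restart both filters from $m_a$ at time $s$, at a mean cost of $Ce^{-cM}$. The events $\{\Theta=a\}$ and $\{X_s\in S_a\}$ differ by probability $O(e^{-cs})$. Also $\mathbf P(X_s=i)=p_am_a(i)+O(e^{-cs})$ for $i\in S_a$. Hence, for $p=1,2$ and $C_0$ large,
$$\mathbf E|\tilde\pi_t-\pi_t|^p=\sum_ap_a\,\mathbf E^aV_a^p+O(\varepsilon^2),\qquad V_a=|\tilde\Phi_M(m_a)-\Phi_M(m_a)|.\tag{12}$$

Fix $a$ with $p_a>0$ and work under $\mathbf P^a$. Write $V=V_a$, $\rho_n=m_aU_n$, $L_n=L^a_n$ and $\pi_n=\rho_n/L_n$. Define
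$$v=\frac{m_a\tilde U_M-\rho_M}{L_M},\qquad\Gamma=1+v\mathbf 1=\frac{|m_a\tilde U_M|}{L_M},\qquad Jx=x-(x\mathbf 1)\pi_M.$$
Then $|Jx|\le2|x|$ and
$$V=|Jv|/\Gamma.\tag{13}$$

For $1\le k\le M$, put
$$\Delta_k=\tilde U_{k-1,k}-U_{k-1,k},\qquad K_k=1+\frac{\|\Delta_k\|}{\varepsilon\min_{i,j\in S_a}U_{k-1,k}(i,j)}.$$
By Lemma 5, all moments of $K_k$ are bounded under $\mathbf Q$ and $\mathbf P^a$.

On $S_a\times S_a$ we have $\tilde U_{k-1,k}\ge(1-\varepsilon K_k)_+U_{k-1,k}$ entrywise. Thus $\Gamma\ge1-\varepsilon\sum_kK_k$. Markov's inequality and (4) give
$$\mathbf P^a(\Gamma<1-\varepsilon^{1/4})\le C\varepsilon^{3/2}M^2\le C\varepsilon,\qquad\mathbf E^a|\Gamma-1|\le C\varepsilon M.\tag{14}$$

Expand $m_a\prod_k(U_{k-1,k}+\Delta_k)$. By independence, a term with $j$ factors $\Delta$ has norm of $\mathbf Q$-mean at most $(C\varepsilon)^j$. Consequently
$$v=\sum_{k=1}^Mv_k+v',\qquad v_k=\frac{\rho_{k-1}\Delta_kU_{k,M}}{L_M},\qquad\mathbf E^a|v'|\le C\varepsilon^2M^2\le C\varepsilon.\tag{15}$$

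### 6.2 Proof of Theorem 3(b)

The perturbed filter sends mass about $q_{ab}$ to $S_b$ per unit time. We show that only the last $\tau/D_{ba}$ units of time contribute at leading order. All error terms below are uniform in the perturbation and in $k$.

For $b\ne a$ we have $\rho_M\Pi_b=0$. Therefore
$$v_k\Pi_b=\rho_{k-1}\tilde U_{k-1,k}U_{k,M}\Pi_b/L_M\ge0.$$
Put $\zeta_{kb}=|v_k\Pi_b|$ and $\zeta=\sum_k\sum_{b\ne a}\zeta_{kb}$. Since $\pi_M$ is supported on $S_a$, the vector $J(\sum_k\sum_{b\ne a}v_k\Pi_b)$ has norm exactly $2\zeta$.

Apply Lemma 6 under $\mathbf Q$, conditionally on $\mathcal F_k$, with $\eta=\pi_k$. Since $\mathbf E_{\mathbf Q}|\rho_{k-1}\Delta_k|\le C\varepsilon$, it gives
$$\mathbf E^a|J(v_k\Pi_0)|+\mathbf E^a|J(v_k\Pi_a)|\le C\varepsilon e^{-c(M-k)}.$$
Together with (15), this yields
$$\mathbf E^a\big||Jv|-2\zeta\big|\le C\varepsilon.\tag{16}$$

Define finite measures on $\mathcal F_M$ by
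$$\sigma_{kb}(F)=\mathbf E^a[\zeta_{kb};F]=\mathbf E_{\mathbf Q}[\rho_{k-1}\Delta_kU_{k,M}\mathbf 1_{S_b};F].$$
The total mass of $\sigma_{kb}$ is
$$m_a(e^{\tilde\Lambda}-e^\Lambda)e^{(M-k)\Lambda}\mathbf 1_{S_b}=q_{ab}+O\big(\varepsilon^2+\varepsilon e^{-c(M-k)}\big).\tag{17}$$
Here we used $e^{n\Lambda}\mathbf 1_{S_b}=\varphi_b+O(e^{-cn})$, the identities $m_a\Lambda=0$ and $\Lambda\varphi_b=0$, and
$$e^{\tilde\Lambda}-e^\Lambda=\int_0^1e^{u\Lambda}(\tilde\Lambda-\Lambda)e^{(1-u)\Lambda}du+O(\varepsilon^2).$$

Suppose that $F$ depends only on the increments of $Y$ in $[l,M]$, where $l\ge k$. Let $F'$ be the same event shifted to $[0,M-l]$. Independence gives
$$\sigma_{kb}(F)\le C\varepsilon\max_j\mathbf P_j(F',\Theta=b).\tag{18}$$

Fix $\beta\in(0,1)$.

*Upper bound.* Put $n_b=\lceil(1+\beta)\tau/D_{ba}\rceil\le M$ and
$$F_b=\{L^b_{M-n_b,M}\ge\varepsilon^{-1}L^a_{M-n_b,M}\}.$$
Stationarity and Markov's inequality give $\mathbf P^a(F_b)\le\varepsilon$. For $k\le M-n_b$, Lemma 7 and (18) give $\sigma_{kb}(F_b^c)=o(\varepsilon)$. Now
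$$\min\{1,\zeta\}\le\sum_{b\ne a}\Big(\mathbf 1_{F_b}+\sum_{k\le M-n_b}\zeta_{kb}\mathbf 1_{F_b^c}+\sum_{k>M-n_b}\zeta_{kb}\Big).$$
By (17), it follows that $\mathbf E^a\min\{1,\zeta\}\le\sum_{b\ne a}n_bq_{ab}+o(\varepsilon\tau)$.

By (13) and (14), $V\le\min\{2,|Jv|\}/(1-\varepsilon^{1/4})$ outside an event of probability $C\varepsilon$. Using (16), we obtain
$$\mathbf E^aV\le2(1+\beta)\,\tau\sum_{b\ne a}\frac{q_{ab}}{D_{ba}}+o(\varepsilon\tau).$$

*Lower bound.* Consider pairs $(k,b)$ with $M-k\le(1-\beta)\tau/D_{ba}$. Since $|\rho_{k-1}\Delta_k|/L_k\le\varepsilon K_k$ and $L_M\ge L_k\ell_a(U_{k,M})$,
$$\zeta_{kb}\le\varepsilon K_k\,\|U_{k,M}\|/\ell_a(U_{k,M}).$$
By Lemma 7 and (6), $n^{-1}\log(\|U_n\|/\ell_a(U_n))\to D_{ba}$ almost surely on $\{\Theta=b\}$. Hence, for every $j$,
$$\mathbf P_j\Big(\max_{n\le(1-\beta)\tau/D_{ba}}\frac{\|U_n\|}{\ell_a(U_n)}>\varepsilon^{-1+\beta/2},\ \Theta=b\Big)\to0.$$
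Also
$$\sigma_{kb}(K_k>\varepsilon^{-\beta/4})\le\mathbf E_{\mathbf Q}\big[\|\Delta_k\|;K_k>\varepsilon^{-\beta/4}\big]\le C\varepsilon^{1+\beta/4}.$$
These estimates and (18) show that $\sigma_{kb}(\zeta_{kb}>\varepsilon^{\beta/4})=o(\varepsilon)$. By the second bound in (14),
$$\sigma_{kb}(\Gamma>1+\beta)\le o(\varepsilon)+\varepsilon^{\beta/4}\,\mathbf P^a(\Gamma>1+\beta)=o(\varepsilon).$$
Sum over these pairs and use (13), (16) and (17):
$$\mathbf E^aV\ge\frac2{1+\beta}\sum_{(k,b)}\sigma_{kb}(\Gamma\le1+\beta)-C\varepsilon\ge2\,\frac{1-\beta}{1+\beta}\,\tau\sum_{b\ne a}\frac{q_{ab}}{D_{ba}}-o(\varepsilon\tau).$$

Since $q_{ab}\le\varepsilon$ and $\beta$ is arbitrary, the two bounds and (12) prove the assertion. ∎

### 6.3 The upper bound in Theorem 3(c)

Define
$$\xi_{k,n}=\frac{\max_{i\in S,\,j\in S_a}|e_iU_{k,n}\wedge e_jU_{k,n}|}{\ell_a(U_{k,n})^2}.$$
The numerator is the norm of the exterior square of $U_{k,n}$ on the span of the $e_i\wedge e_j$ with $j\in S_a$. This subspace is invariant because $S_a$ is closed. Hence $\xi_{k,n}\le\xi_{k,l}\xi_{l,n}$, and $\xi_{n,n}=1$. Proposition 9 and (6) give
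$$\mathbf E_i\xi_{0,n}^\delta\le Ce^{-cn}\quad(i\in S_a),\qquad\xi_{0,n}\le CK^2Z^a_n\quad(n\ge1).\tag{19}$$

We first prove the occupation bound
$$\sum_{n\ge0}\mathbf P^a(\xi_{0,n}>y)\le C/y\qquad(y>0).\tag{20}$$
For $y\le1$, Markov's inequality and (19) bound the sum by $Cy^{-\delta}\le C/y$.

For $y>1$, let $N\ge1$ be the first $n$ with $\xi_{0,n}>y$. On $\{N<\infty\}$, condition on $\mathcal G_N$. By submultiplicativity, the strong Markov property and (19), the expected number of exceedances is at most
$$C(\xi_{0,N}/y)^\delta\le C\xi_{0,N}/y.$$
The process $(K^2Z^a_n)_{n\ge1}$ is a nonnegative $(\mathcal F_n)$-martingale. Optional stopping gives $\mathbf E^a[\xi_{0,N};N<\infty]\le C\,\mathbf E^a[K^2Z^a_1]\le C$. This proves (20).

Write $\chi(x)=\min\{1,x\}$. Integrating (20) gives
$$\sum_{n\ge0}\mathbf E^a\chi(\varepsilon\xi_{0,n})^{1+\delta/4}\le C\varepsilon\int_0^1x^{\delta/4-1}dx\le C\varepsilon.\tag{21}$$

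The vectors $v_k$ and $\pi_M$ are the images of $\rho_{k-1}\Delta_k/L_k$ and $\pi_k$ under the matrix $U_{k,M}/|\pi_kU_{k,M}|$. So (7) gives
$$|Jv_k|\le2x_k,\qquad x_k:=\varepsilon K_k\xi_{k,M}.$$
Put $G_l=\sum_{k\le l}K_k\xi_{k,l}\ge1$. Then $\sum_{k\le l}x_k\le\varepsilon G_l\xi_{l,M}$. By telescoping,
$$\chi\Big(\sum_kx_k\Big)^2\le2\sum_l\chi(x_l)\,\chi\Big(\sum_{k\le l}x_k\Big)\le2\sum_lK_lG_l^{\delta/4}\,\chi(\varepsilon\xi_{l,M})^{1+\delta/4}.$$

By subadditivity, Cauchy–Schwarz and (19), $\mathbf E^aG_l^{\delta/2}\le C$. So the $\mathcal G_l$-measurable variable $K_lG_l^{\delta/4}$ has bounded mean. Condition on $\mathcal G_l$, use $\mathbf P_i\le C\mathbf P^a$ for $i\in S_a$, and apply (21). This gives
$$\mathbf E^a\chi\Big(\sum_kx_k\Big)^2\le C\varepsilon.$$

On $\{\Gamma\ge1/2\}$, (13) and $V\le2$ imply $V^2\le C\chi(\sum_kx_k)^2+C|v'|$. Thus (14) and (15) give $\mathbf E^aV^2\le C\varepsilon$. Apply (12). ∎

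## 7. Lower bounds and proof of Theorem 1

For $a\ne b$, define the *leak from $a$ to $b$* by keeping $\tilde h=h$ and adding $\frac\varepsilon2(m_b-e_i)$ to row $i$ of $\Lambda$ for each $i\in S_a$. This is an ε-perturbation with $q_{ab}=\varepsilon/2$.

**The lower bound in Theorem 3(c).** Choose $a$ with $p_a>0$, any $b\ne a$, and the leak from $a$ to $b$. First take $\mu=\nu=m_a$. Then $m_a\tilde U_t\Pi_a=e^{-\varepsilon t/2}m_aU_t$ and $\tilde\pi_t(B_a)=\tilde\pi_t(S_a)$. Therefore
$$\Gamma_t:=|m_a\tilde U_t|/L^a_t=e^{-\varepsilon t/2}/\tilde\pi_t(B_a).$$
Proposition 9 and Jensen's inequality give $\mathbf E^a\log\Gamma_t\le C-\varepsilon t/2$.

On the other hand, $Y_t-\int_0^t\pi_sh\,ds$ is a Brownian motion, so Itô's formula gives
$$\mathbf E^a\log\Gamma_t=-\frac12\int_0^t\mathbf E^a\|(\tilde\pi_s-\pi_s)h\|_2^2\,ds.$$
Thus $\limsup_t\mathbf E^a|\tilde\pi_t-\pi_t|^2\ge c\varepsilon$. Formula (12) for $\mu=\nu=m_a$ now shows that $\mathbf E^aV_a^2\ge c\varepsilon-O(\varepsilon^2)$. Formula (12) for the original $\mu,\nu$ completes the proof. ∎

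**Proof of Theorem 1.**

*Type I.* The upper bound is Theorem 2(a). For the lower bound, choose $j$ with $e_j\ne m_1$, and take
$$\tilde\Lambda=\Lambda+\tfrac\varepsilon2(\mathbf 1e_j-I),\qquad\tilde h=h,\qquad\mu=\nu.$$
Put $u_t=\mathbf E|\tilde\pi_t-\pi_t|$. The Wonham equation reads
$$d\tilde\pi_t(i)=(\tilde\pi_t\tilde\Lambda)(i)\,dt+\tilde\pi_t(i)\,(h(i)-\tilde\pi_th)\cdot(dY_t-\tilde\pi_th\,dt).$$
Taking expectations gives $\frac d{dt}\mathbf E\tilde\pi_t=(\mathbf E\pi_t)\tilde\Lambda+O(u_t)$. Average over $[0,t]$ and let $t\to\infty$. Since $\mathbf E\pi_t\to m_1$,
$$C\limsup_tu_t\ge|m_1\tilde\Lambda|=\tfrac\varepsilon2|e_j-m_1|.$$

*Type II.* If $|\mu-\nu|$ is small, then $\mu(B_a)\ge p_a/2$ for every $a$. So Theorem 3(a) gives the upper bound. Theorem 3(b), applied to a leak from a class with $p_a>0$, gives the lower bound.

*Type III.* The upper bound is trivial. Choose indistinguishable classes $a\ne b$ with $p_a>0$. Then $L^a_{s,t}=L^b_{s,t}$ almost surely. Take $\mu=\nu$ and the leak from $a$ to $b$, with any $\varepsilon>0$.

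Fix $s>0$. Under $\tilde\Lambda$, the class $S_b$ is accessible from the support of $\nu$. So $\tilde\pi_s\ge\alpha m_b$ for some random $\alpha>0$. The rows of $\tilde U$ and $U$ indexed by $S_b$ agree. Therefore
$$\tilde\pi_t(S_a)\le\alpha^{-1}\,\frac{\sum_i|e_i\tilde U_{s,t}\Pi_a|}{L^a_{s,t}}.$$
On $\{X_s\in S_a\}$, the fraction has expectation at most $C\sum_i|e_ie^{(t-s)\tilde\Lambda}\Pi_a|$. This tends to zero as $t\to\infty$, because $S_a$ is transient for $\tilde\Lambda$. By bounded convergence, $\mathbf E[\tilde\pi_t(S_a);X_s\in S_a]\to0$.

The class $S_a$ is closed for the true chain, so $\pi_t(S_a)\ge\mathbf P(X_s\in S_a\mid\mathcal F_t)$ for $t\ge s$. Hence
$$\mathbf E[\pi_t(S_a);X_s\in S_a]\ge\mathbf E\big[\mathbf P(X_s\in S_a\mid\mathcal F_t)^2\big]\ge\mathbf P(X_s\in S_a)^2.$$
Let $t\to\infty$ and then $s\to\infty$. For every $\varepsilon>0$ we obtain
$$\liminf_{t\to\infty}\mathbf E|\tilde\pi_t-\pi_t|\ge2p_a^2.\qquad∎$$

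## 8. Proof of Proposition 4

Here $e^{-t/2}=\varepsilon$. By (2), $\pi_t(0)=1/L$ and $\tilde\pi_t(0)=1/\tilde L$, where
$$L=1+\varepsilon e^{Y_t}+\varepsilon e^{-Y_t},\qquad\tilde L=1+\varepsilon e^{Y_t}+\varepsilon e^{-Y_t-\varepsilon t}+\mathcal I,$$
$$\mathcal I=\varepsilon\int_0^te^{-\varepsilon u}\,e^{Y_t-2Y_u-t/2}\,du.$$

Let $F=\{|Y_t|\le t/2,\ c_1\le\mathcal I\le C_1\}$, with absolute constants $c_1,C_1>0$ chosen below. On $F$ we have $L\le3$ and $\tilde L-L\ge c_1-\varepsilon t$. So $|\tilde\pi_t-\pi_t|\ge c$ on $F$ for small $\varepsilon$. Conditioning on $X_0=0$ gives $\mathbf P(F)\ge\mathbf Q(F)/3$. It remains to show that $\mathbf Q(F)\ge c\varepsilon\sqrt t$.

Let $\mathbf Q_u$ have density $e^{Y_t-2Y_u-t/2}$ with respect to $\mathbf Q$. Then
$$\mathbf Q(F)\ge C_1^{-1}\mathbf E_{\mathbf Q}[\mathcal I;F]=\frac\varepsilon{C_1}\int_0^te^{-\varepsilon u}\mathbf Q_u(F)\,du.\tag{22}$$

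Fix $u$ with $|t-2u|\le t/8$. By Girsanov's theorem, under $\mathbf Q_u$ we have
$$Y_s-Y_u=|s-u|+W_s-W_u\qquad(0\le s\le t)$$
for a Brownian motion $W$. The variable $N=W_t-2W_u$ is centred Gaussian with variance $t$, and
$$\mathcal I=e^N\int_0^te^{-\varepsilon s-2(Y_s-Y_u)}\,ds.$$
Conditionally on $N=x$, the process $W_s-W_u$ has the law of
$$W'_s-W'_u+(x-N')\,|s-u|/t,$$
where $W'$ is a Brownian motion and $N'=W'_t-2W'_u$.

There is an absolute constant $C_2$ such that, with probability at least $1/2$,
$$|W'_s-W'_u|\le C_2+|s-u|/10\quad\text{for all }s\in[0,t].$$
On this event $|N'|\le2C_2+t/10$. If also $|x|\le1$ and $t$ is large, then $|W_s-W_u|\le C_2+|s-u|/4$ for all $s$. It follows that $\mathcal I$ lies between two positive absolute constants, which we take as $c_1$ and $C_1$. It also follows that
$$|Y_t|\le|t-2u|+2C_2+t/4\le t/2.$$
Hence $\mathbf Q_u(F)\ge\frac12\mathbf Q_u(|N|\le1)\ge c/\sqrt t$. These values of $u$ fill an interval of length $t/8$, so (22) gives $\mathbf Q(F)\ge c\varepsilon\sqrt t$. ∎
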